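\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf A short proof of the existence of KPP transition fronts in a two-patch habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hamel and Zhang proved that a Fisher-KPP equation on two half-lines, coupled by interface conditions, has a transition front which approaches a traveling front of the left patch in the past and a traveling front of the right patch in the future. We give a short proof of their theorem under the same hypotheses. One pair of classical super- and subsolutions, valid for all times, produces an entire solution. One application of the maximum principle then shows that, far from the interface, this solution is close to the traveling front of each patch, uniformly in time. The transition front property and both limiting profiles follow from this estimate and from monotonicity in time.
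\vskip 0.1cm
\noindent{\small{\it Mathematics Subject Classification}: 35B08; 35K57.}
\vskip 0.1cm
\noindent{\small{\it Key words}: Fisher-KPP equation; Transition fronts; Patch models; Comparison principle.}
\end{abstract}

\section{Introduction}

\subsection{The model}

We study time-global solutions of
\begin{equation}\label{model}
\begin{cases}
u_t=d_1u_{xx}+f_1(u), & t\in\R,\ x<0,\\
u_t=d_2u_{xx}+f_2(u), & t\in\R,\ x>0,\\
u(t,0^-)=u(t,0^+), & t\in\R,\\
u_x(t,0^-)=\sigma u_x(t,0^+), & t\in\R.
\end{cases}
\end{equation}
The constants $d_1,d_2,\sigma$ are positive. Each $f_i\in C^1(\R)$ satisfies, for some $K_i>0$, the Fisher-KPP conditions
\begin{equation}\label{kpp}
\begin{gathered}
f_i(0)=f_i(K_i)=0,\qquad 0<f_i(r)\le f_i'(0)r\ \text{ for }r\in(0,K_i),\\
f_i'(K_i)<0,\qquad f_i<0\ \text{ in }(K_i,+\infty).
\end{gathered}
\end{equation}

The unknown is a rescaled population density in a habitat with two homogeneous patches. The conditions at $x=0$ come from the random walk models of Ovaskainen and Cornell~\cite{OC} and Maciel and Lutscher~\cite{ML}, and $\sigma$ measures the preference of individuals at the edge for one of the two sides. The Cauchy problem and its spreading properties were analyzed by Hamel, Lutscher and Zhang~\cite{HLZ,HLZ2}. For recent work on periodic arrangements of patches, see~\cite{GHZZ}.

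\subsection{Fronts in homogeneous and heterogeneous media}

The homogeneous KPP equation has a traveling front for every speed above or equal to a minimal one~\cite{AW2,F,KPP}. A front with non-minimal speed attracts the front-like solutions which have the same exponential tail~\cite{B,U}. In heterogeneous media, traveling fronts are replaced by the transition fronts of Berestycki and Hamel~\cite{BH07,BH12}, whose past and future speeds may differ~\cite{HR}. Nolen, Roquejoffre, Ryzhik and Zlato\v s~\cite{NRRZ} showed that a localized heterogeneity can rule out such fronts, and they built fronts from solutions of the linearized equation when the heterogeneity is weak. Zlato\v s~\cite{Z} treated general Lipschitz coefficients by taking subsolutions of the form $h(v)$, where $v$ solves the linearized equation and $h$ is obtained from a traveling front.

For~\eqref{model}, transition fronts were constructed by Hamel and Zhang~\cite{HZ}, and we know of no other proof of their theorem. They use barriers defined by minima and maxima for very negative times, and further barriers for later times. They control the solution behind the front by compactness arguments and a large-time convergence theorem from~\cite{HLZ2}. Finally, they identify the limiting profiles by a Liouville theorem from~\cite{BH07}, which rests on the sliding method.

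The proof below needs neither of these two theorems, nor a comparison principle for non-smooth barriers. It treats both patches, and all times, in the same way. Its main point is that the solution, on time intervals of fixed length and far from the interface, is trapped between two solutions of a homogeneous equation, and that these two converge monotonically to the same front.

Several ingredients are borrowed. The linear solution $v$ in~\eqref{defv} is that of~\cite{HZ}. The idea of barriers of the form $h(v)$ is due to Zlato\v s~\cite{Z}; we take for $h$ an explicit generalized logistic function. The monotone convergence of solutions starting from stationary super- and subsolutions goes back to~\cite{AW1,S}. Lemma~\ref{lem-hom} is an elementary case of the stability of non-minimal fronts mentioned above, and we prove it in full.

\section{The main result}

\subsection{Known facts about~\eqref{model}}

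Write $I_1:=(-\infty,0)$ and $I_2:=(0,+\infty)$.

\begin{definition}
A classical solution of~\eqref{model} is a continuous function which is of class $C^{1;2}_{t;x}$ in each closed patch $\overline{I_i}$ $($after the initial time, if there is one$)$ and satisfies~\eqref{model} pointwise. A supersolution is a bounded function with the same regularity such that $u_t\ge d_iu_{xx}+f_i(u)$ in each $I_i$ and $u_x(t,0^-)\ge\sigma u_x(t,0^+)$. For a subsolution, both inequalities are reversed.
\end{definition}

We use three basic facts about~\eqref{model}, all of which are also used in~\cite{HZ}.

\begin{proposition}[{\cite[Propositions~2.3--2.5]{HLZ2}}, see also~\cite{HLZ}]\label{known}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Every bounded continuous initial datum $u_0\ge0$ gives a unique nonnegative bounded classical solution for $t\ge0$. For some $\gamma\in(0,1)$ and all $\tau,A>0$, its H\"older norms $C^{1,\gamma;2,\gamma}_{t;x}$ in $[\tau,+\infty)\times[-A,0]$ and $[\tau,+\infty)\times[0,A]$ are bounded in terms of $\tau$, $A$, $\|u_0\|_\infty$ and the data of~\eqref{model}.
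\item[\rm(ii)] A subsolution which lies below a supersolution at some time stays below it at later times.
\item[\rm(iii)] There is exactly one positive bounded classical stationary solution $V$. It satisfies $V(-\infty)=K_1$ and $V(+\infty)=K_2$.
\end{enumerate}
\end{proposition}

\subsection{Notations and transition fronts connecting $V$ and $0$}

Set $\mu_i:=f_i'(0)>0$ and $c_i^*:=2\sqrt{d_i\mu_i}$. As in~\cite{HZ}, we assume throughout that there are $C,\omega>0$ with
\begin{equation}\label{reg}
f_i(r)\ge\mu_ir-Cr^{1+\omega}\quad\text{for }r\in[0,K_i],\ i=1,2.
\end{equation}
It is classical~\cite{AW2,U} that, for $c_i>c_i^*$, the problem
\begin{equation}\label{TW}
d_i\phi_i''+c_i\phi_i'+f_i(\phi_i)=0\ \text{ and }\ \phi_i'<0\ \text{ in }\R,\qquad\phi_i(-\infty)=K_i,\quad\phi_i(+\infty)=0
\end{equation}
has a solution, unique up to shifts, and that the shift can be fixed by
\begin{equation}\label{norm}
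\phi_i(\xi)\sim e^{-\lambda_i\xi}\quad\text{as }\xi\to+\infty,
\end{equation}
where $\lambda_i$ is the smaller root of $d_i\lambda^2-c_i\lambda+\mu_i=0$.

\begin{definition}[\cite{HZ}]\label{def-front}
A classical solution $u$ of~\eqref{model} in $\R\times\R$ is a transition front connecting $V$ and $0$ if, for some locally bounded $X:\R\to\R$,
\begin{equation}\label{front}
\begin{cases}
u(t,x)-V(x)\to0 & \text{as }x-X(t)\to-\infty,\\
u(t,x)\to0 & \text{as }x-X(t)\to+\infty,
\end{cases}
\qquad\text{uniformly in }t\in\R.
\end{equation}
The limits of $X(t)/t$ as $t\to-\infty$ and as $t\to+\infty$, when they exist, are its asymptotic past and future speeds.
\end{definition}

\subsection{The main result}

\begin{theorem}[Hamel and Zhang~\cite{HZ}]\label{main}
Suppose that $d_2\ne d_1\sigma^2$ and
\begin{equation}\label{hyp}
\begin{cases}
\displaystyle\mu_1<\mu_2<\mu_1\Big(2-\frac{d_2}{d_1\sigma^2}\Big) & \text{if }d_2<d_1\sigma^2,\\[8pt]
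\displaystyle\mu_2<\mu_1<\mu_2\Big(2-\frac{d_1\sigma^2}{d_2}\Big) & \text{if }d_2>d_1\sigma^2.
\end{cases}
\end{equation}
Let
\begin{equation}\label{param}
\lambda_2:=\sqrt{\frac{\mu_2-\mu_1}{d_1\sigma^2-d_2}},\qquad\lambda_1:=\sigma\lambda_2,\qquad c_2:=d_2\lambda_2+\frac{\mu_2}{\lambda_2},\qquad c_1:=\frac{c_2}{\sigma}.
\end{equation}
Then $c_i>c_i^*$ for $i=1,2$, and~\eqref{model} has a transition front $u$ connecting $V$ and $0$, with asymptotic past speed $c_1$ and asymptotic future speed $c_2$. With $\phi_i$ as in~\eqref{TW}--\eqref{norm}, it satisfies
\begin{equation}\label{past}
\lim_{t\to-\infty}\ \sup_{x\in\R}|u(t,x)-\phi_1(x-c_1t)|=0
\end{equation}
and
\begin{equation}\label{future}
\lim_{(t,x)\to(+\infty,+\infty)}|u(t,x)-\phi_2(x-c_2t)|=0.
\end{equation}
\end{theorem}

The hypotheses on the parameters enter the proof only through the relations
\begin{equation}\label{rel}
\lambda_1=\sigma\lambda_2>0,\qquad\lambda_ic_i=d_i\lambda_i^2+\mu_i=\kappa,\qquad d_i\lambda_i^2<\mu_i\qquad(i=1,2),
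\end{equation}
where $\kappa$ does not depend on $i$. The equalities are immediate from~\eqref{param}. In the first case of~\eqref{hyp}, the upper bound on $\mu_2$ reads $d_1\lambda_1^2<\mu_1$, so that $\kappa<2\mu_1<2\mu_2$. In the second case, the upper bound on $\mu_1$ reads $d_2\lambda_2^2<\mu_2$, so that $\kappa<2\mu_2<2\mu_1$. In both cases $d_i\lambda_i^2=\kappa-\mu_i<\mu_i$. It follows from~\eqref{rel} that $c_i=d_i\lambda_i+\mu_i/\lambda_i>c_i^*$ and that $\lambda_i$ is the smaller root required in~\eqref{norm}.

The relations~\eqref{rel} can also be met when $d_2=d_1\sigma^2$ and $\mu_1=\mu_2$, with any $\lambda_2\in(0,\sqrt{\mu_2/d_2})$. The proof therefore covers this case too, for every $c_2>c_2^*$ and $c_1=c_2/\sigma$.

\section{Proof of Theorem~\ref{main}}

We first build the barriers and the entire solution. We then compare this solution with $\phi_1$ and $\phi_2$ far from the interface, and deduce the theorem.

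\subsection{Super- and subsolutions for all times}

\begin{lemma}\label{lem-h}
There are bounded nondecreasing $C^2$ functions $h^\pm$ on $(0,+\infty)$ such that
\begin{equation}\label{h}
0<h^-(r)\le h^+(r)\le r,\qquad h^-(r)\sim r\ \text{ as }r\to0,
\end{equation}
and such that, for $i=1,2$, the functions $h^+(e^{-\lambda_i(x-c_it)})$ and $h^-(e^{-\lambda_i(x-c_it)})$ are respectively a supersolution and a subsolution of $w_t=d_iw_{xx}+f_i(w)$ in $\R^2$.
\end{lemma}

\begin{proof}
If $w=h(r)$ with $r=e^{-\lambda_i(x-c_it)}$, then~\eqref{rel} gives
$$w_t-d_iw_{xx}=\mu_i\,rh'(r)-d_i\lambda_i^2\,r^2h''(r)=:Q_ih.$$

Let $K:=\max(K_1,K_2)$, and let $h^+$ be any bounded, nondecreasing, concave $C^2$ function with $h^+(r)=r$ for $r\le K$. By~\eqref{kpp}, we have $Q_ih^+=\mu_ir\ge f_i(h^+)$ for $r\le K$, and $Q_ih^+\ge0\ge f_i(h^+)$ for $r\ge K$.

By~\eqref{rel}, we can fix $\eps\in(0,\omega]$ with $\beta:=\min_i\big(\mu_i-(1+\eps)d_i\lambda_i^2\big)>0$. Take $M\ge C/\beta$ so large that $M^{-1/\eps}\le\min(1,K_1,K_2)$, and set
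$$h^-(r):=\frac{r}{(1+Mr^\eps)^{1/\eps}}.$$
Since $h^-(r)\le\min(r,M^{-1/\eps})\le h^+(r)$, property~\eqref{h} holds. Writing $h=h^-$ and $\theta:=Mh^\eps\in(0,1)$, one computes
$$rh'=(1-\theta)h>0,\qquad r^2h''=-(1+\eps)\theta(1-\theta)h.$$
Therefore, by~\eqref{reg} and $h\le\min(1,K_i)$,
$$Q_ih=(1-\theta)\big(\mu_i+(1+\eps)d_i\lambda_i^2\theta\big)h\le\mu_ih-\beta\theta h\le\mu_ih-Ch^{1+\eps}\le f_i(h).\qedhere$$
\end{proof}

\subsection{Construction of the entire solution}

Define
\begin{equation}\label{defv}
v(t,x):=e^{-\lambda_i(x-c_it)}=e^{\kappa t-\lambda_ix}\quad\text{for }t\in\R,\ x\in\overline{I_i}.
\end{equation}
As $\lambda_1=\sigma\lambda_2$, the function $v$ satisfies both interface conditions, and so do $h^\pm(v)$ by the chain rule. Thus $h^+(v)$ is a supersolution and $h^-(v)$ is a subsolution of~\eqref{model} in $\R\times\R$.

For $n\in\N$, let $u_n$ solve~\eqref{model} for $t>-n$ with $u_n(-n,\cdot)=h^-(v(-n,\cdot))$. By comparison, $h^-(v)\le u_n\le h^+(v)$. Since $h^-(v)$ increases with $t$, this gives $u_n(-n+\tau,\cdot)\ge u_n(-n,\cdot)$ for all $\tau>0$. Hence $u_n$ is nondecreasing in $t$, by comparison again. All the initial data have the same sup norm $M^{-1/\eps}$. By Proposition~\ref{known}(i), a subsequence of $(u_n)$ converges in $C^{1;2}_{loc}(\R\times\overline{I_i})$, $i=1,2$, to an entire solution $u$ of~\eqref{model}. It satisfies
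\begin{equation}\label{trap}
0<h^-(v)\le u\le h^+(v)\le v\quad\text{and}\quad u_t\ge0\quad\text{in }\R\times\R.
\end{equation}
By monotonicity and the same estimates, $u(t,\cdot)$ converges as $t\to+\infty$ to a positive bounded classical stationary solution. Proposition~\ref{known}(iii) then gives
\begin{equation}\label{toV}
u(t,\cdot)\to V\quad\text{as }t\to+\infty,\text{ locally uniformly in }\R.
\end{equation}

\subsection{The solution far from the interface}

In this subsection $i\in\{1,2\}$ is fixed, and $B:=\sup h^+\ge K_i$. By Lemma~\ref{lem-h}, the functions $w^\pm(\xi):=h^\pm(e^{-\lambda_i\xi})$ are a stationary supersolution and a stationary subsolution of the homogeneous equation in the moving frame,
\begin{equation}\label{moving}
W_s=d_iW_{\xi\xi}+c_iW_\xi+f_i(W),\qquad s>0,\ \xi\in\R.
\end{equation}
Let $W^\pm$ be the bounded solutions of~\eqref{moving} with $W^\pm(0,\cdot)=w^\pm$.

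\begin{lemma}\label{lem-hom}
As $s\to+\infty$, $W^\pm(s,\cdot)\to\phi_i$ uniformly in $\R$.
\end{lemma}

\begin{proof}
The comparison principle gives $w^-\le W^-\le W^+\le w^+$. As for $u_n$, it follows that $W^-$ is nondecreasing and $W^+$ is nonincreasing in $s$. Both are nonincreasing in $\xi$, because $w^\pm$ are. By parabolic estimates, each of them converges locally uniformly to a nonincreasing solution $\psi$ of $d_i\psi''+c_i\psi'+f_i(\psi)=0$ with $w^-\le\psi\le w^+$. By~\eqref{h}, $\psi(\xi)\sim e^{-\lambda_i\xi}$ as $\xi\to+\infty$. The limit $\psi(-\infty)\in(0,B]$ is a zero of $f_i$, so it equals $K_i$. Moreover $\psi'<0$, by the strong maximum principle applied to $\psi'$. Thus $\psi$ satisfies~\eqref{TW}--\eqref{norm}, that is, $\psi=\phi_i$.

To see that the convergence is uniform, let $\zeta'=f_i(\zeta)$ with $\zeta(0)=B$, so that $\zeta(+\infty)=K_i$. For $R>0$, we have $W^-(s,-R)\le W^\pm(s,\xi)\le\zeta(s)$ if $\xi\le-R$, and $0<W^\pm(s,\xi)\le e^{-\lambda_iR}$ if $\xi\ge R$. Hence
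$$\limsup_{s\to+\infty}\|W^\pm(s,\cdot)-\phi_i\|_\infty\le\max\big(K_i-\phi_i(-R),\,e^{-\lambda_iR}\big),$$
and the right-hand side tends to $0$ as $R\to+\infty$.
\end{proof}

\begin{lemma}\label{lem-far}
As $|x|\to+\infty$ with $x\in I_i$,
$$\sup_{t\in\R}|u(t,x)-\phi_i(x-c_it)|\to0.$$
\end{lemma}

\begin{proof}
Fix $t_0\in\R$. For $s\ge0$ and $x\in\overline{I_i}$, set
$$z^\pm(s,x):=\pm\big[u(t_0+s,x)-W^\pm\big(s,x-c_i(t_0+s)\big)\big].$$
Both terms in the bracket take values in $[0,B]$ and solve $w_s=d_iw_{xx}+f_i(w)$ in $I_i$. So $|z^\pm|\le B$ and $z^\pm_s=d_iz^\pm_{xx}+b^\pm z^\pm$, for some functions $b^\pm$ with $|b^\pm|\le L:=\max_{[0,B]}|f_i'|$. Also $z^\pm(0,\cdot)\le0$ by~\eqref{trap}. The function $Be^{(L+d_i)s-|x|}$ is a supersolution of these linear equations in $I_i$, and it lies above $z^\pm$ at $s=0$ and at $x=0$. The maximum principle gives $z^\pm(s,x)\le Be^{(L+d_i)s-|x|}$. Choosing $t_0=t-s$, we obtain
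$$|u(t,x)-\phi_i(x-c_it)|\le\max_\pm\|W^\pm(s,\cdot)-\phi_i\|_\infty+Be^{(L+d_i)s-|x|}$$
for all $t\in\R$, $x\in I_i$ and $s\ge0$. The right-hand side does not depend on $t$. Let $|x|\to+\infty$ and then $s\to+\infty$, using Lemma~\ref{lem-hom}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

\emph{The limiting profiles.} Property~\eqref{future} is contained in Lemma~\ref{lem-far} with $i=2$. For~\eqref{past}, let $\delta>0$. Lemma~\ref{lem-far} with $i=1$ gives $R>0$ such that $|u(t,x)-\phi_1(x-c_1t)|\le\delta$ for all $x\le-R$ and $t\in\R$. For $x\ge-R$, we have
$$0<u(t,x)\le v(t,-R)\quad\text{and}\quad0<\phi_1(x-c_1t)\le\phi_1(-R-c_1t),$$
and both upper bounds tend to $0$ as $t\to-\infty$. This proves~\eqref{past}.

\medskip\noindent
\emph{The transition front property.} Let $X(t):=c_1t$ for $t\le0$ and $X(t):=c_2t$ for $t\ge0$. Then $v(t,X(t))=1$, and $\ln v(t,\cdot)$ is continuous and piecewise affine with slopes $-\lambda_1$ and $-\lambda_2$. Consequently, uniformly in $t$, we have $v\to0$ as $x-X(t)\to+\infty$ and $v\to+\infty$ as $x-X(t)\to-\infty$. Since $0<u\le v$, the second limit in~\eqref{front} holds.

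For the first one, take any sequence with $x_n-X(t_n)\to-\infty$, so that $v(t_n,x_n)\to+\infty$. It is enough to show that $u(t_n,x_n)-V(x_n)\to0$ along a subsequence. After extraction, one of two cases occurs.
\begin{itemize}
\item The sequence $(x_n)$ is bounded. Then $t_n\to+\infty$ by~\eqref{defv}, and~\eqref{toV} gives the claim.
\item $|x_n|\to+\infty$, with all $x_n$ in the same patch $I_i$. Then $x_n-c_it_n\to-\infty$ by~\eqref{defv}. Lemma~\ref{lem-far} gives $u(t_n,x_n)\to\phi_i(-\infty)=K_i$, and $V(x_n)\to K_i$ as well.
\end{itemize}
Thus $u$ is a transition front connecting $V$ and $0$. By the definition of $X$, its asymptotic past and future speeds are $c_1$ and $c_2$. \hfill$\Box$

\end{document}
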